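\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\widehat{g}}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\codim}{\mathop{\rm codim}\nolimits}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title{\textsf{A monotonicity theorem for Speyer's $g$-polynomial.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the reduced $g$-polynomial of a matroid polytope dominates that of each of its faces. This is the analogue for Speyer's invariant of Kalai's monotonicity conjecture for polytopes, and it gives a relative form of the $f$-vector theorem for matroid subdivisions.
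\end{abstract}

\section{\textsf{Introduction.}}

Ardila, Fink and Rinc\'on \cite{AFR} showed that some very fine functions of a matroid $M$ behave additively when its polytope $Q(M)$ is cut into smaller matroid polytopes. To learn about a subdivision from such a function, one also needs inequalities for it. The main example is Speyer's polynomial $g_M(t)$ \cite{Speyer2,FS}, which was introduced to bound the number of faces of a tropical linear space \cite{Speyer}. Speyer conjectured that its coefficients are nonnegative, and Wang \cite{Wang} has recently proved this for all matroids.

Nonnegativity theorems for polytopes often have a stronger companion, which compares two polytopes. The toric $g$-polynomial of a polytope $P$, a different invariant with the same name, is a case in point. Kalai conjectured that $g(P)\geq g(F)\,g(P/F)$ for each face $F$, and Braden and MacPherson \cite{BM} proved this for rational polytopes. Our goal is to prove the corresponding statement for Speyer's polynomial.

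Define the \emph{reduced $g$-polynomial} $\g_M$ to be the product of the polynomials $g_{M'}(t)/t$ over the connected components $M'$ of $M$ with at least two elements. For polynomials $f$ and $h$, write
\[
f\succeq h \quad\text{if}\quad f-h\in(1+t)\,\Z_{\geq0}[t].
\]
This is stronger than a coefficientwise inequality. Finally, let $M\circ F$ be the matroid obtained from $M$ by collapsing the set $F$ to a single point, as in Definition \ref{def:collapse}.

\medskip

\noindent\textbf{Theorems \ref{th:collapse} and \ref{th:faces}.}
\emph{If $M$ and $M|F$ are connected, where $F$ is a proper subset of the ground set with at least two elements, then
\[
\g_M\ \succeq\ \g_{M|F}\cdot\g_{M\circ F}.
\]
For every matroid $M$ and every nonempty face $Q(N)$ of $Q(M)$, we have $\g_M\succeq\g_N$. In particular,
\[
\g_M\ \succeq\ \g_{M|A}\cdot\g_{M/A}
\]
for every set $A$, and $\g$ can only decrease when passing to a minor.}

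\medskip

No representability is assumed. A consequence is that, for any matroid subdivision, the slack in Speyer's $f$-vector bound is at least the slack on any face of the polytope (Corollary \ref{cor:relative}). The proofs use Wang's vanishing theorem as an input. They stop short of monotonicity under arbitrary inclusions of matroid polytopes, which we leave open.

Section \ref{sec:prelim} collects what we need about the $g$-polynomial. Section \ref{sec:posets} expresses it through a finite poset attached to a pair of matroids. Section \ref{sec:product} contains the main construction, which embeds a product of two such posets in a third. The theorems are deduced in Section \ref{sec:theorems}, and Section \ref{sec:related} compares them with earlier results.

\section{\textsf{Preliminaries on matroids and the $g$-polynomial.}}\label{sec:prelim}

We follow \cite{Oxley} for matroid terminology. Ground sets are nonempty, and homology has rational coefficients. For a matroid $M$ on $E$, the polytope $Q(M)$ is the convex hull of the indicator vectors $e_B\in\R^E$ of the bases. Its dimension is $|E|-c(M)$, where $c(M)$ is the number of connected components. For each $A\subseteq E$ the polytope $Q(M|A\oplus M/A)$ is a face, and every facet has this form.

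The polynomial $g_M(t)$ is invariant under duality, is multiplicative under direct sums, and vanishes if $M$ has a loop or a coloop. For a subdivision of $Q(M)$ into matroid polytopes, it is the sum of the $g$-polynomials of the interior faces \cite{Speyer2,FS}. The interior faces have the same loops and coloops as $M$. After removing these elements we have $g_M=t^{c(M)}\g_M$, so
\begin{equation}\label{eq:additive}
\g_M=\sum_{C\text{ interior}}t^{\codim C}\,\g_{M(C)},
\end{equation}
where $M(C)$ is the matroid with polytope $C$.

\begin{example}\label{ex:line}
For $m\geq3$, the uniform matroid $U_{2,m}$ has $\g=(m-2)+(m-3)t$. These coefficients count the internal vertices and internal edges of a trivalent tree with $m$ leaves.
\end{example}

Let $V_E=\R^E/\R e_E$. We use the same letter for a point of $V_E$ and a representative of it. For a chain $\kappa$ of nonempty proper subsets of $E$, let $\sigma_\kappa\subseteq V_E$ be the cone spanned by the $e_A$ with $A\in\kappa$.

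\begin{definition}\cite{AK}
The \emph{Bergman fan} $\Sigma_M$ of a loopless matroid $M$ is the union of the cones $\sigma_\kappa$ over the chains of nonempty proper flats of $M$. Equivalently, $x\in\Sigma_M$ if and only if each \emph{level set} $\{x>c\}=\{i\in E:x_i>c\}$ is a flat.
\end{definition}

For $T\subsetneq E$, let $C_T\subseteq V_E$ be the cone spanned by the $e_i$ with $i\in T$. It consists of the vectors which attain their minimum at every element outside $T$. These cones form a complete fan. The following theorem is the one deep result that we use.

\begin{theorem}\label{th:wang}\cite[Theorem 1.3 and the formula following it]{Wang}
Let $M$ be a connected matroid on $E$ with $|E|\geq2$, and let $w\in V_E$ be sufficiently generic. For $S\subsetneq E$ put
\[
X_S=\{(x,y)\in\Sigma_M\times\Sigma_{M^*}:x+y+w\in C_S\},\qquad \partial X_S=\bigcup_{i\in S}X_{S-i}.
\]
For nonempty $S$ we have $H_j(X_S,\partial X_S)=0$ unless $j=|S|-1$, and
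\[
g_M(t)=\sum_{\emptyset\neq S\subsetneq E}\dim H_{|S|-1}(X_S,\partial X_S)\,t^{|S|}.
\]
\end{theorem}

The theorem is stated in \cite{Wang} for rank at least two. Since it is symmetric in $M$ and $M^*$, this leaves only $U_{1,2}$. In that case $\Sigma_M\times\Sigma_{M^*}$ is a point and both sides equal $t$.

We also need two known properties of Bergman fans, whose proofs we include. The second one underlies the conormal fan of \cite{ADH}.

\begin{lemma}\label{lem:modify}
Let $M$ be loopless, and suppose that $p$ is not a coloop. The projection $\Sigma_M\to\Sigma_{M\setminus p}$ has a continuous section, and $\Sigma_M$ deformation retracts onto this section within the fibers.
\end{lemma}

\begin{proof}
For $x\in\Sigma_{M\setminus p}$ let $s(x)=\max_C\min_{i\in C-p}x_i$, where $C$ ranges over the circuits containing $p$. Then $s(x)>c$ exactly when $p\in\cl\{x>c\}$. The level sets of $(x,s(x))$ are therefore the closures of those of $x$, so $(x,s(x))\in\Sigma_M$. Any other point $(x,x_p)$ of the fiber has $x_p>s(x)$. For $s(x)\leq c<x_p$, both $\{x>c\}$ and $\{x>c\}\cup p$ are flats of $M$. We can thus decrease $x_p$ linearly to $s(x)$ without leaving $\Sigma_M$.
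\end{proof}

\begin{lemma}\label{lem:twice}
If $x\in\Sigma_M$ and $y\in\Sigma_{M^*}$, then $x+y$ attains its minimum at least twice.
\end{lemma}

\begin{proof}
Suppose it is attained only at $e$. Then $A=\{x>x_e\}$ is a flat of $M$, $B=\{y>y_e\}$ is a flat of $M^*$, and $A\cup B=E-e$. As $e$ is not in the closure of $A$ in $M$, it is in the closure of $E-A-e\subseteq B$ in $M^*$. This contradicts $e\notin B$.
\end{proof}

\section{\textsf{The poset of a pair of matroids.}}\label{sec:posets}

In this section we replace the spaces of Theorem \ref{th:wang} by finite posets, which are easier to compare. By the homology of a poset we mean that of its order complex.

\begin{definition}
A \emph{leveled poset} is a finite poset $\Pi$ with an order-preserving function $\ell:\Pi\to\Z_{\geq0}$, such that each chain $a_0<\cdots<a_k$ satisfies $k\leq\ell(a_k)$. Put $\Pi_k=\{a:\ell(a)\leq k\}$. We call $\Pi$ \emph{cellular} if it has the homology of a point and $H_j(\Pi_k,\Pi_{k-1})=0$ whenever $j\neq k$. Its \emph{polynomial} is then
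\[
f_\Pi(t)=\sum_k\dim H_k(\Pi_k,\Pi_{k-1})\,t^k.
\]
\end{definition}

\begin{lemma}\label{lem:cellular}
Let $\Pi$ and $\Pi'$ be cellular.
\begin{enumerate}
\item We have $f_\Pi\succeq1$.
\item If there is an injection $\Pi'\to\Pi$ which preserves order and level, then $f_\Pi\succeq f_{\Pi'}$.
\item The product $\Pi\times\Pi'$, with levels added, is cellular with polynomial $f_\Pi f_{\Pi'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in cellular homology, the spaces $K_k=H_k(\Pi_k,\Pi_{k-1})$ form a chain complex $K$ which computes $H_*(\Pi)$, naturally in $\Pi$. Any finite complex $D$ of vector spaces in nonnegative degrees satisfies
\begin{equation}\label{eq:morse}
\sum_k\dim D_k\,t^k=\sum_k\dim H_k(D)\,t^k+(1+t)\sum_k\dim\partial D_{k+1}\,t^k.
\end{equation}
Taking $D=K$ gives the first statement.

The order complex of $\Pi_k$ has dimension at most $k$, so $K_k$ is the space of relative $k$-cycles. An injection as in the second statement sends the chains of $\Pi'$ whose largest element has level $k$ to distinct chains of $\Pi$ with the same property. It therefore induces an injective chain map $K'\to K$. This map is an isomorphism on homology, so $K/K'$ is exact. Now apply \eqref{eq:morse} to $K/K'$.

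The order complex of $(\Pi\times\Pi')_k$ is homeomorphic to the union of the products $|\Pi_i|\times|\Pi'_j|$ with $i+j=k$, compatibly for all $k$. By excision and the K\"unneth formula, its homology relative to $(\Pi\times\Pi')_{k-1}$ is
\[
\bigoplus_{i+j=k}H_*(\Pi_i,\Pi_{i-1})\otimes H_*(\Pi'_j,\Pi'_{j-1}).
\]
The product also has the homology of a point, which proves the third statement.
\end{proof}

\begin{definition}\label{def:poset}
Let $M$ and $N$ be loopless matroids on $E$. For a chain $\kappa$ of nonempty proper flats of $N$ and a set $T\subsetneq E$, let
\[
W(\kappa,T)=\{z-y-x\,:\,z\in C_T,\ y\in\sigma_\kappa,\ x\in\Sigma_M\}\subseteq V_E.
\]
For $w\in V_E$, let $\Pi(M,N;w)$ be the set of pairs $(\kappa,T)$ with $w\in W(\kappa,T)$, ordered by inclusion in both entries. Put
\[
\ell(\kappa,T)=\ell(T)=r(M)+r(N)-|E|-1+|T|.
\]
We call $w$ \emph{generic} for $(M,N)$ if this poset is constant in a neighborhood of $w$.
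\end{definition}

Each $W(\kappa,T)$ is a finite union of polyhedral cones, so the generic vectors form a dense open set.

\begin{proposition}\label{prop:nerve}
Let $w$ be generic for $(M,N)$. Then $\Pi=\Pi(M,N;w)$ is a contractible leveled poset. Moreover $H_*(\Pi_k,\Pi_{k-1})\cong H_*(Z_k,Z_{k-1})$ for all $k$, where
\[
Z_k=\{(x,y)\in\Sigma_M\times\Sigma_N\,:\,x+y+w\in C_T\text{ for some $T$ with }\ell(T)\leq k\}.
\]
\end{proposition}

\begin{proof}
If $(\kappa,T)\in\Pi$, then $W(\kappa,T)$ has nonempty interior, so $|T|+|\kappa|+r(M)-1\geq|E|-1$. We also have $|\kappa|\leq r(N)-1$. Therefore
\[
0\ \leq\ |T|+|\kappa|+r(M)-|E|\ \leq\ \ell(T).
\]
The middle term increases strictly along chains, so $\Pi$ is leveled.

Consider the sets
\[
X(\kappa,T)=\{(x,y)\in\Sigma_M\times\sigma_\kappa\,:\,x+y+w\in C_T\}.
\]
Such a set is nonempty exactly when $(\kappa,T)\in\Pi$, and we claim that it is then contractible. Put $v=-y$, and choose representatives so that $x+y+w$ has minimum zero. This identifies $X(\kappa,T)$ with the quotient, by the all-ones vector, of
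\[
\widetilde X=\left\{(x,v)\in\R^E\times\R^E:\begin{array}{l}x\in\Sigma_M,\quad -v\in\sigma_\kappa,\\ v_i\leq x_i+w_i\text{ for all }i,\text{ with equality for }i\notin T\end{array}\right\}.
\]
The set $\widetilde X$ is closed under coordinatewise minimum. For the condition $x\in\Sigma_M$, this holds because an intersection of flats is a flat. Each of the other conditions is a conjunction of inequalities bounding one coordinate by another coordinate plus a constant, and these are preserved as well. Now fix $b\in\widetilde X$. The maps
\[
a\longmapsto\min\Bigl(a,\ b+(1-s)\max_i(a_i-b_i)+s\min_i(a_i-b_i)\Bigr),\qquad0\leq s\leq1,
\]
descend to a contraction of $X(\kappa,T)$, proving the claim.

The sets $X(\kappa,T)$ cover $\Sigma_M\times\Sigma_N$, and
\[
X(\kappa,T)\cap X(\kappa',T')=X(\kappa\cap\kappa',T\cap T').
\]
Triangulate $\Sigma_M\times\Sigma_N$ so that they are all subcomplexes, and send each simplex to the least $(\kappa,T)$ for which $X(\kappa,T)$ contains it. This is an order-preserving map to $\Pi$. The preimage of the ideal generated by $(\kappa,T)$ is $X(\kappa,T)$, and the preimage of $\Pi_k$ is $Z_k$. By Quillen's fiber lemma \cite[Proposition 1.6]{Quillen}, the map restricts to a homotopy equivalence $Z_k\to\Pi_k$ for every $k$. This gives the isomorphisms in the statement. For large $k$ the space $Z_k$ is the cone $\Sigma_M\times\Sigma_N$, so $\Pi$ is contractible.
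\end{proof}

We obtain two descriptions of $\g_M$. The factors of our product will be one of each kind.

\begin{theorem}\label{th:model}
Let $M$ be a connected matroid on $E$ with $|E|\geq2$, and let $p\in E$. For any generic vectors $w$ and $u$, the posets
\[
\Pi(M,M^*;w)\qquad\text{and}\qquad\Pi(M\setminus p,\,M^*\setminus p;\,u)
\]
are cellular with polynomial $\g_M$.
\end{theorem}

\begin{proof}
The first poset does not change when $w$ is perturbed, so we may assume that Theorem \ref{th:wang} applies to $w$. Here $\ell(S)=|S|-1$. The relative interiors of the cones $C_S$ are disjoint, so excision gives
\[
H_*(Z_k,Z_{k-1})=\bigoplus_{|S|=k+1}H_*(X_S,\partial X_S).
\]
The result for the first poset follows from Proposition \ref{prop:nerve} and Theorem \ref{th:wang}.

For the second poset, $p$ is a coloop of neither $M$ nor $M^*$, so $\ell(T)=|T|$. After perturbing $u$, we can extend it to a vector $w=(u,w_p)$ which is generic for $(M,M^*)$ and has $w_p>\max_iu_i$. Let $(x,y)\in\Sigma_M\times\Sigma_{M^*}$. By Lemma \ref{lem:twice} there is an $i\neq p$ with $x_i+y_i\leq x_p+y_p$, so $x+y+w$ does not attain its minimum at $p$. Hence $x+y+w\in C_S$ if and only if $p\in S$ and the restriction of $x+y+w$ to $E-p$ lies in $C_{S-p}$.

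It follows that the space $Z_k$ of the first pair is the full preimage of the space $Z_k$ of the second pair under
\[
\Sigma_M\times\Sigma_{M^*}\longrightarrow\Sigma_{M\setminus p}\times\Sigma_{M^*\setminus p}.
\]
By Lemma \ref{lem:modify}, this projection is a homotopy equivalence between them for every $k$. Proposition \ref{prop:nerve} completes the proof.
\end{proof}

Together with Lemma \ref{lem:cellular}, this shows that $\g_M\succeq1$ for connected $M$. Inequalities $\succeq$ between polynomials with nonnegative coefficients may be multiplied, so
\begin{equation}\label{eq:one}
\g_M\succeq1\qquad\text{for every matroid }M.
\end{equation}

\section{\textsf{A product embedding.}}\label{sec:product}

Throughout this section, $M$ is a loopless matroid on $E$ with rank function $r$, and $E=F\sqcup G$ is a partition into nonempty sets.

\begin{definition}\label{def:collapse}
Choose $p\in F$. The \emph{collapse} $M\circ F$ is the matroid on $G\cup p$ with rank function
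\[
r^\circ(A)=\min\bigl(r(A),\ r(A\cup F)-r(F)+1\bigr).
\]
\end{definition}

To construct it, add $r(F)-1$ elements freely to the span of $F$, contract them, and delete $F-p$. Up to parallel elements, it is the complete principal truncation of $M$ along $F$. When $p\in A$, submodularity shows that the second term attains the minimum. In particular,
\begin{equation}\label{eq:contract}
(M\circ F)/p=M/F.
\end{equation}

\begin{lemma}\label{lem:collapse}
The matroid $M\circ F$ is loopless. It has the following properties, where $A\subseteq G$.
\begin{enumerate}
\item If $A\cup p$ is a flat of $M\circ F$, then $A\cup F$ is a flat of $M$.
\item If $A$ is a flat of $M\circ F$, then $A$ is a flat of $M$ and $r(A\cup F)=r(A)+r(F)$.
\item If $M$ is connected, so is $M\circ F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Looplessness and the first property are immediate from the formula for $r^\circ$.

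If $A$ is a flat of $M\circ F$, then $r^\circ(A)<r^\circ(A\cup p)=r(A\cup F)-r(F)+1$. So $r^\circ(A)=r(A)\leq r(A\cup F)-r(F)$, and submodularity forces equality. As $M$ has no loops, it follows that $\cl(A)$ misses $F$. For $i\in G-A$ we have $r(A\cup i)\geq r^\circ(A\cup i)>r(A)$. This proves the second property.

Suppose that $M$ is connected and $A\neq\emptyset$. Both terms defining $r^\circ(A)$ exceed $r(E)-r(E-A)$, the first by connectedness and the second by submodularity. This difference equals $r^\circ(G\cup p)-r^\circ((G-A)\cup p)$. Hence $A$ is not a separator of $M\circ F$, which proves the third property.
\end{proof}

Assume from now on that $F$ is not a separator of $M$, so that $r(F)+r(G)>r(E)$. Put
\[
M_1=M|F,\qquad M_2=(M\circ F)\setminus p.
\]
Our assumption says that $p$ is not a coloop of $M\circ F$, and gives
\begin{equation}\label{eq:ranks}
r(M_1)+r(M_2)=r(M)+1.
\end{equation}
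Let $\pi:V_E\to V_F\times V_G$ be the pair of restriction maps. Its kernel is $\R e_G$. The next lemma says that $\pi(\Sigma_M)$ nearly contains $\Sigma_{M_1}\times\Sigma_{M_2}$, provided that the first factor is viewed at a small scale.

\begin{lemma}\label{lem:lift}
For any $x_1\in\Sigma_{M_1}$ and $x_2\in\Sigma_{M_2}$, there is a $v\in V_G$ such that $(\epsilon x_1,\,x_2+\epsilon v)\in\pi(\Sigma_M)$ for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
Represent $x_1$ by a nonnegative vector. By Lemma \ref{lem:modify} we can represent $x_2$ by a vector which, when extended by $0$ at $p$, lies in $\Sigma_{M\circ F}$. Let $A_+=\{x_2>0\}$ and $A_0=\{x_2\geq0\}$. By Lemma \ref{lem:collapse}, the sets $A_+$ and $A_0\cup F$ are flats of $M$, and $(M/A_+)|F=M|F$.

For $c\geq0$ consider the flat $B_c=\cl(A_+\cup\{x_1>c\})$ of $M$. These flats decrease with $c$, and they satisfy
\[
A_+\subseteq B_c\subseteq A_0\cup F,\qquad B_c\cap F=\{x_1>c\}.
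\]
They equal $A_+$ for large $c$. So for $i\in A_0-A_+$, the set of $c\geq0$ with $i\in B_c$ is a possibly empty interval $[0,v_i)$, where $v_i\geq0$. Put $v_i=0$ for the other elements of $G$.

For small $\epsilon>0$, every level set of the vector $(\epsilon x_1,x_2+\epsilon v)\in\R^E$ is of one of three kinds:
\begin{itemize}
\item $\{x_2>c\}$ for some $c\geq0$,
\item $B_c$ for some $c\geq0$, or
\item $\{x_2>c\}\cup F$ for some $c<0$.
\end{itemize}
Those of the first and third kinds are flats of $M$ by Lemma \ref{lem:collapse}. The vector therefore lies in $\Sigma_M$.
\end{proof}

\begin{theorem}\label{th:product}
Let $N$ be a loopless matroid on $E$ which has $G$ as a flat. Let $w_1$ be generic for $(M_1,N/G)$, and let $w_2$ be generic for $(M_2,N|G)$. Then there are a vector $w$ which is generic for $(M,N)$ and an injection
\[
\Pi(M_1,N/G;w_1)\times\Pi(M_2,N|G;w_2)\longrightarrow\Pi(M,N;w)
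\]
which preserves order and level.
\end{theorem}

\begin{proof}
Send $((\kappa_1,T_1),(\kappa_2,T_2))$ to the pair $(\kappa,T)$ given by
\[
\kappa=\kappa_2\cup\{G\}\cup\{A\cup G:A\in\kappa_1\},\qquad T=T_1\cup T_2.
\]
Here $\kappa$ is a chain of nonempty proper flats of $N$. The map is injective and preserves order, and \eqref{eq:ranks} gives $\ell(T)=\ell(T_1)+\ell(T_2)$. Let $W$ be the intersection of the sets $W(\kappa,T)$ over all pairs in the image. We must find a generic $w\in W$, and for this it suffices to show that $W$ has nonempty interior.

Since $G\in\kappa$, each $W(\kappa,T)$ is closed under subtracting positive multiples of $e_G$. There are finitely many of these sets, so
\[
\pi(W)=\bigcap\pi\bigl(W(\kappa,T)\bigr).
\]
For the same reason, each nonempty fiber of $W\to\pi(W)$ contains a half-line. As $W$ is a finite union of polyhedral cones, it is enough to show that $\pi(W)$ has nonempty interior.

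Choose a finite arrangement of linear hyperplanes in $V_F\times V_G$ such that each $\pi(W(\kappa,T))$ is a union of its faces. Write the defining forms as $\lambda_1+\lambda_2$, where $\lambda_1$ is a form on $V_F$ and $\lambda_2$ is a form on $V_G$. We may perturb $w_1$ and $w_2$ without changing their posets, so assume that $\lambda_i(w_i)\neq0$ whenever $\lambda_i\neq0$. For any fixed $v\in V_G$ and all small $\epsilon>0$, the sign of $\lambda_1+\lambda_2$ at the point
\begin{equation}\label{eq:point}
(\epsilon w_1,\ w_2-\epsilon v)
\end{equation}
is that of $\lambda_2(w_2)$ if $\lambda_2\neq0$, and that of $\lambda_1(w_1)$ otherwise. These points therefore lie in an open chamber $D$ of the arrangement which does not depend on $v$.

Now fix a pair $(\kappa,T)$ in the image. For $i=1,2$, write $w_i=z_i-y_i-x_i$ with $z_i\in C_{T_i}$, $y_i\in\sigma_{\kappa_i}$ and $x_i\in\Sigma_{M_i}$. Take $v$ from Lemma \ref{lem:lift}. The point \eqref{eq:point} equals
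\[
(\epsilon z_1,z_2)-(\epsilon y_1,y_2)-(\epsilon x_1,x_2+\epsilon v).
\]
The first term lies in $C_{T_1}\times C_{T_2}=\pi(C_T)$, the second in $\sigma_{\kappa_1}\times\sigma_{\kappa_2}=\pi(\sigma_\kappa)$, and the third in $\pi(\Sigma_M)$. Thus $\pi(W(\kappa,T))$ meets $D$, and so it contains $D$. This holds for every pair in the image, and therefore $D\subseteq\pi(W)$.
\end{proof}

\section{\textsf{The reduced $g$-polynomial is monotone.}}\label{sec:theorems}

We apply the product embedding to a matroid and its dual.

\subsection{\textsf{Restriction and collapse.}}

\begin{theorem}\label{th:collapse}
Let $M$ be a connected matroid on $E$. If $F\subsetneq E$ has at least two elements and $M|F$ is connected, then
\[
\g_M\succeq\g_{M|F}\cdot\g_{M\circ F}.
\]
\end{theorem}

Table \ref{tab:examples} illustrates the theorem for two complete graphs and the Fano plane. In each case $F$ is a hyperplane, so $M/F$ has rank one and $\g_{M/F}=1$. The collapse carries more information than the contraction, and here it makes the constant terms agree. The value for $K_5$ comes from Panzer's recurrence, proved in \cite{XZZ}.

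\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|c||c|c|c|}\hline
$M$&$M|F$&$M\circ F$&$\g_M$&$\g_{M|F}\,\g_{M\circ F}$&difference\\ \hline\hline
$K_4$&$K_3$&$U_{2,4}$&$2+2t+t^2$&$2+t$&$(1+t)\,t$\\ \hline
$F_7$&$U_{2,3}$&$U_{2,5}$&$3+5t+3t^2$&$3+2t$&$(1+t)\,3t$\\ \hline
$K_5$&$K_4$&$U_{2,5}$&$6+15t+15t^2+5t^3$&$6+10t+7t^2+2t^3$&$(1+t)(5t+3t^2)$\\ \hline
\end{tabular}
\caption{Three instances of Theorem \ref{th:collapse}.}
\label{tab:examples}
\end{table}

\begin{proof}[Proof of Theorem \ref{th:collapse}]
Let $G=E-F$. The set $F$ is not a separator because $M$ is connected. The set $G$ is a flat of $M^*$ because $M|F$ has no coloops. So Theorem \ref{th:product} applies with $N=M^*$. By \eqref{eq:contract},
\[
M^*/G=(M|F)^*\qquad\text{and}\qquad M^*|G=(M/F)^*=(M\circ F)^*\setminus p.
\]
The embedding therefore reads
\[
\Pi\bigl(M|F,(M|F)^*;w_1\bigr)\times\Pi\bigl((M\circ F)\setminus p,\,(M\circ F)^*\setminus p;\,w_2\bigr)\longrightarrow\Pi(M,M^*;w).
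\]
The matroid $M\circ F$ is connected by Lemma \ref{lem:collapse}. By Theorem \ref{th:model}, the three posets are cellular with polynomials $\g_{M|F}$, $\g_{M\circ F}$ and $\g_M$. The result follows from Lemma \ref{lem:cellular}.
\end{proof}

Following \cite{FSS}, let $\omega(M)$ be the coefficient of $t^{r(M)}$ in $g_M(t)$.

\begin{corollary}
Under the hypotheses of Theorem \ref{th:collapse}, we have $\omega(M)\geq\omega(M|F)\,\omega(M\circ F)$.
\end{corollary}

\begin{proof}
The ranks of $M|F$ and $M\circ F$ add up to $r(M)+1$. Compare the coefficients of $t^{r(M)-1}$.
\end{proof}

\begin{corollary}
Let $M$ be a simple matroid of rank $r\geq2$ with a chain of connected flats $F_1\subset\cdots\subset F_r=E$, where $F_i$ has rank $i$. Put $a_i=|F_i-F_{i-1}|$. Then
\[
\g_M\succeq\prod_{i=2}^r\bigl((a_i-1)+(a_i-2)t\bigr).
\]
\end{corollary}

\begin{proof}
Connectedness gives $a_i\geq2$. We have $M|F_2=U_{2,a_2+1}$, and $(M|F_i)\circ F_{i-1}=U_{2,a_i+1}$ for $i\geq3$. Use Theorem \ref{th:collapse} repeatedly, together with Example \ref{ex:line}.
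\end{proof}

\subsection{\textsf{Faces and minors.}}

\begin{theorem}\label{th:faces}
If $Q(N)$ is a nonempty face of $Q(M)$, then $\g_M\succeq\g_N$. In particular, $\g_M\succeq\g_{M|A}\,\g_{M/A}$ for every set $A$, and $\g_M\succeq\g_{M'}$ for every minor $M'$ of $M$.
\end{theorem}

\begin{proof}
By induction on the codimension, we may assume that $Q(N)$ is a facet. A facet of a product of polytopes changes only one factor, so we may also assume that $M$ is connected. Then $N=M|A\oplus M/A$ for some nonempty $A\subsetneq E$. Since $c(N)=2$, both summands are connected.

Suppose first that $A=\{e\}$. If $|E|=2$, the claim is \eqref{eq:one}. Otherwise we apply Theorem \ref{th:collapse} to $M^*$ and its connected restriction $M^*\setminus e=(M/e)^*$. Using duality and \eqref{eq:one}, we get
\[
\g_M=\g_{M^*}\succeq\g_{(M/e)^*}=\g_{M/e}=\g_N.
\]

Now suppose that $|A|\geq2$. The matroids $M\circ A$ and $(M\circ A)/p=M/A$ are both connected, so the first case gives $\g_{M\circ A}\succeq\g_{M/A}$. By Theorem \ref{th:collapse},
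\[
\g_M\succeq\g_{M|A}\,\g_{M\circ A}\succeq\g_{M|A}\,\g_{M/A}=\g_N.
\]

For the last assertions, recall that $Q(M|A\oplus M/A)$ is a face for every $A$, where an empty summand is assigned $\g=1$. By \eqref{eq:one} we may discard either factor, which treats restrictions and contractions.
\end{proof}

\subsection{\textsf{Subdivisions.}}

For a matroid subdivision $\mathcal S$ of $Q(M)$, let $f_i(\mathcal S)$ be the number of interior faces of codimension $i$. Define the \emph{defect} of $\mathcal S$ to be
\[
D(\mathcal S)=\g_M-\sum_if_i(\mathcal S)\,t^i.
\]
Speyer's $f$-vector conjecture, now a theorem \cite{Wang}, says that the defect has nonnegative coefficients when $M$ is uniform, and nonnegativity of $g$ gives the same for every $M$. The next result contains this statement as the case where $\Phi$ is a vertex.

\begin{corollary}\label{cor:relative}
Let $\mathcal S$ be a matroid subdivision of $Q(M)$, and let $\mathcal S|_\Phi$ be the subdivision that it induces on a nonempty face $\Phi$ of $Q(M)$. Then $D(\mathcal S)\succeq D(\mathcal S|_\Phi)$.
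\end{corollary}

\begin{proof}
We may assume that $\Phi$ is a facet. By \eqref{eq:additive},
\[
D(\mathcal S)=\sum_{C\text{ interior}}t^{\codim C}\bigl(\g_{M(C)}-1\bigr),
\]
and each summand is $\succeq0$ by \eqref{eq:one}. The same formula holds for $\mathcal S|_\Phi$.

Let $C'$ be an interior face of $\mathcal S|_\Phi$, and choose a maximal cell of $\mathcal S$ containing it. This cell is not contained in $\Phi$, so it has a face $C\not\subseteq\Phi$ of which $C'$ is a facet. The face $C$ contains a relative interior point of $\Phi$, and hence lies in no facet of $Q(M)$. It is therefore an interior face of $\mathcal S$, and its codimension in $Q(M)$ equals that of $C'$ in $\Phi$. The assignment $C'\mapsto C$ is injective, since $C\cap\Phi=C'$. Theorem \ref{th:faces} gives $\g_{M(C)}\succeq\g_{M(C')}$, and we conclude by summing over $C'$.
\end{proof}

\section{\textsf{Related work.}}\label{sec:related}

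Speyer \cite{Speyer2} proved that $g_M$ is nonnegative for matroids representable in characteristic zero. For general matroids, the invariant $\omega(M)$ was studied by Fink, Shaw and Speyer \cite{FSS}. It was shown to be nonnegative by Berget and Fink \cite{BF}, and again by Eur, Fink and Larson \cite{EFL}. The topological description of all the coefficients, and the vanishing theorem on which we rely, are due to Wang \cite{Wang}. The inequality \eqref{eq:one} is a formal consequence of that theorem. What we add is the poset description and the product embedding.

The closest earlier comparisons between $g$-polynomials concern a single element. Gao and Xie \cite{GX} obtained a deletion--contraction formula for split matroids. Wang \cite[Theorem 1.17]{Wang} announces that $g_M-g_{M\setminus e}-g_{M/e}$ has nonnegative coefficients when $M$, $M\setminus e$ and $M/e$ are all connected. That inequality bounds a sum of two terms, which ours do not. In the other direction, Theorem \ref{th:faces} needs no connectivity, and our bounds are products and hold in the order $\succeq$.

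Several ideas in the proofs come from elsewhere. The contraction in Proposition \ref{prop:nerve} is the usual argument that tropically convex sets are contractible, due to Develin and Sturmfels \cite{DS}. Choosing a displacement vector whose coordinates live at separated scales is a standard tropical device. Ardila, Eur and Penaguiao \cite{AEP} used it to count the tropical critical points of a matroid, whose number is the beta invariant $\g_M(0)$. The shape of Theorem \ref{th:faces} is modeled on the theorem of Braden and MacPherson \cite{BM}, although their proof by intersection cohomology plays no role here.

Two natural strengthenings remain beyond our methods. The first is that $\g_M\succeq\g_N$ whenever $Q(N)\subseteq Q(M)$, in analogy with Stanley's monotonicity theorem for $h^*$-vectors \cite{Stanley}. Our embedding needs the flats of the smaller dual matroids to come from flats of $M^*$, and a general inclusion does not provide this. The second is log-concavity of the coefficients of $g_M$, which Xie, Zhang and Zhong \cite{XZZ} have proved for proper truncations and free extensions.

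\end{document}
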